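\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[unicode]{hyperref}
\newcommand\A{\mathbb{A}}
\newcommand\Q{\mathbb{Q}}
\newcommand\GL{\mathrm{GL}}
\newcommand\e{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Zero-Free Regions via the Three Lines Theorem]{Standard Zero-Free Regions for Rankin--Selberg $L$-Functions via the Three Lines Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The standard zero-free region in the $t$-aspect for $L(s,\pi \times \widetilde{\pi})$ and the lower bound of order $1/\log(|t| + 3)$ within it are obtained by a single short argument, valid for every unitary cuspidal automorphic representation $\pi$ of $\GL_n(\A_F)$. The inputs are the nonnegativity of the coefficients of $\log L(s,\pi \times \widetilde{\pi})$ and the polynomial growth of $(s - 1) L(s,\pi \times \widetilde{\pi})$. The argument involves no sieve, no logarithmic derivative, and no sum or product over zeroes.
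\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $F$ and a unitary cuspidal automorphic representation $\pi$ of $\GL_n(\A_F)$, with contragredient $\widetilde{\pi}$, and write $s = \sigma + it$. By the work of de la Vall\'{e}e Poussin, a zero of $\zeta(s)$ at height $t$ lies at distance $\gg 1/\log(|t| + 3)$ from the line $\sigma = 1$. A zero-free region of this width is called standard. This article concerns such a region for the finite part $L(s,\pi \times \widetilde{\pi})$ of the Rankin--Selberg $L$-function.

Goldfeld and Li \cite{GoLi} used Eisenstein series and a sieve to reach the width $c_{\pi} (\log(|t| + 3))^{-5}$ for $|t| \geq 1$. They took $F = \Q$, and they required $\pi$ to be unramified and to be tempered away from a set of primes of Dirichlet density zero. Keeping only the temperedness hypothesis, Humphries \cite[Theorem 1.9]{Hum} obtained the standard width, along with a lower bound of order $1/\log(|t| + 3)$. His proof combines an auxiliary $L$-function with a Tauberian theorem and the Brun--Titchmarsh inequality.

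Humphries and Thorner \cite[Theorem 2.1]{HuTh} then showed that the method of de la Vall\'{e}e Poussin gives the zero-free region unconditionally. Their result is moreover uniform in $\pi$ and covers all $t$, apart from a possible real zero. Leung \cite{Leu} gave a brief axiomatic treatment, which is the simplest earlier proof known to us, and Wattanawanichkul \cite{Wat} gave a version with explicit constants.

\begin{remark}
For general pairs $\pi \times \pi'$, narrower regions of Siegel type are due to Harcos and Thorner \cite{HaTh}; see \cite{Tho} for a recent approach through power sums.
\end{remark}

Our purpose is to give a simpler proof of the theorem of Humphries, including its lower bound. Temperedness plays no part, so we omit it from the statement.

\begin{theorem}\label{mainthm}
For each unitary cuspidal automorphic representation $\pi$ of $\GL_n(\A_F)$, there is a constant $c_{\pi} > 0$ such that
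\begin{equation}\label{mainlowerbound}
\left|L(s,\pi \times \widetilde{\pi})\right| \gg_{\pi} \frac{1}{\log(|t| + 3)}
\end{equation}
whenever
\begin{equation}\label{mainzerofree}
|t| \geq 1, \qquad \sigma \geq 1 - \frac{c_{\pi}}{\log(|t| + 3)}.
\end{equation}
In particular, the region \eqref{mainzerofree} contains no zero of $L(s,\pi \times \widetilde{\pi})$.
\end{theorem}

The shortest route to Theorem \ref{mainthm} through the works above has three stages.
\begin{enumerate}
\item One expands $L'/L$ as a sum over zeroes, by the Hadamard factorisation and estimates for the gamma factors \cite[Proposition 5.7]{IK}. Landau's alternative is to divide out the nearby zeroes and use the Borel--Carath\'{e}odory theorem \cite[Section 3.9]{Tit}.
\item One inserts this expansion into a positivity inequality and isolates a single zero. This yields the zero-free region.
\item To get \eqref{mainlowerbound}, one returns to the expansion, proves that $L'/L \ll \log(|t| + 3)$ in a narrower region, and integrates; see \cite[Section 3]{Hum} and, for $\zeta(s)$, \cite[Theorem 6.7]{MV}.
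\end{enumerate}
Of all this we retain only the positivity inequality, which we apply to the quotient
\[Q(w) = \frac{L(w,\pi \times \widetilde{\pi})}{L(w + \delta,\pi \times \widetilde{\pi})}, \qquad \delta = \frac{1}{\log(|t| + 3)}.\]
One use of the three lines theorem shows that $Q(w)$ is bounded near $1 + it$ and $1 + 2it$. As $\log Q(w)$ still has nonnegative coefficients, $|Q(w)|$ is then also bounded below near $1 + it$. This gives \eqref{mainlowerbound} directly, and the zero-free region needs no separate proof.

Several ingredients have precedents. Pairing the inequality $3 + 4\cos\theta + \cos 2\theta \geq 0$ of Mertens with a bound for a derivative is classical; applied to $\zeta(s)$ itself, it gives only the width $(\log |t|)^{-9}$ \cite[Section 3.6]{Tit}. Passing to $Q(w)$ damps the primes of norm below $e^{1/\delta}$, and the idea of saving logarithms by removing small primes appears in the work of Koukoulopoulos on Dirichlet $L$-functions \cite{Kou}, where the upper bounds come from a sieve. Sieves likewise replace the expansion over zeroes in \cite{BR} and \cite{Mot}. Finally, Lemma \ref{shiftlemma} below is a relative of an inequality between shifts of the Riemann $\xi$-function, familiar from the theory of de Branges, which Lagarias proves factor by factor in the Hadamard product \cite[Section 2]{Lag}. Our contribution is to run the classical argument on $Q(w)$ and to bound $Q(w)$ without reference to zeroes. We have not found this proof elsewhere, even for $\zeta(s)$.

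\section{The Three Lines Theorem}

We abbreviate
\[L(s) = L(s,\pi \times \widetilde{\pi}), \qquad Z(s) = (s - 1) L(s).\]
Two standard facts are all that we need from Rankin--Selberg theory.

The first is positivity. The Euler product of $L(s)$ converges absolutely for $\sigma > 1$ \cite{JS}, and by \cite[Lemma a]{HR} (see also \cite[Lemma 3.1]{HaTh}), in this half-plane
\begin{equation}\label{positivity}
L(s) = \exp\left(\sum_{m = 2}^{\infty} \frac{b(m)}{m^s}\right), \qquad b(m) \geq 0.
\end{equation}
Here ideals of equal norm $m$ have been grouped together, and the ramified primes are included.

The second is polynomial growth. The function $Z(s)$ is entire, and there is some $A = A(\pi) \geq 1$ such that
\begin{equation}\label{growth}
|Z(s)| \leq (|t| + 3)^A \qquad \text{for $1/2 \leq \sigma \leq 3$.}
\end{equation}
This is a weak form of the usual convexity bound, which comes from the functional equation; see \cite[Section 3.2 and Lemma 3.2]{HaTh}. Any value of $A$ will do. \emph{From now on, all implied constants depend only on $A$.}

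Since $Z(s)$ is real for real $s > 1$, we have $Z(\overline{s}) = \overline{Z(s)}$. Furthermore, if $0 < \eta \leq 2$ and $\sigma \geq 1 + \eta$, then \eqref{positivity} and \eqref{growth} give the trivial lower bound
\begin{equation}\label{trivial}
|L(s)| \geq \exp\left(-\sum_{m = 2}^{\infty} \frac{b(m)}{m^{1 + \eta}}\right) = \frac{\eta}{Z(1 + \eta)} \geq 3^{-A} \eta.
\end{equation}

We use the three lines theorem \cite[Theorem 12.8]{Rud} in the following form. Suppose that $G(z)$ is holomorphic and bounded on the strip $0 \leq \Re(z) \leq 1/2$, with $|G(z)| \leq 1$ on the left edge and $|G(z)| \leq M$ on the right edge. Then $|G(z)| \leq M^{2\Re(z)}$ throughout the strip.

\begin{lemma}\label{shiftlemma}
If $0 < \delta \leq 1$ and $1 - \delta/2 < \sigma \leq 2$, then for all real $t$,
\[|Z(s)| \ll (|t| + 3)^{A\delta} |Z(s + \delta)|.\]
\end{lemma}

\begin{proof}
We reflect in the vertical line midway between $s$ and $s + \delta$. Put $a = \sigma + \delta/2$, so that $1 < a \leq 5/2$, and let
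\[G(z) = e^{z^2} \frac{Z(a + it - z)}{Z(a - it + z)}, \qquad z = x + iy, \quad 0 \leq x \leq \frac{1}{2}.\]
By \eqref{growth}, the numerator has modulus at most $(|t| + 3)^A (|y| + 1)^A$. By \eqref{trivial} with $\eta = a - 1 + x$, the denominator has modulus at least $3^{-A} (a - 1 + x)^2$. As $|e^{z^2}| \leq e^{1/4 - y^2}$, it follows that
\[|G(z)| \ll \frac{(|t| + 3)^A}{(a - 1 + x)^2}.\]
Thus $G(z)$ is holomorphic and bounded on the strip, and on the right edge it is $O((|t| + 3)^A)$ uniformly in $a$. On the left edge the numerator and denominator are complex conjugates, so $|G(iy)| = e^{-y^2} \leq 1$. The three lines theorem now gives
\[e^{\delta^2/4} \frac{|Z(s)|}{|Z(\overline{s} + \delta)|} = \left|G\left(\frac{\delta}{2}\right)\right| \ll (|t| + 3)^{A\delta}.\]
Since $|Z(\overline{s} + \delta)| = |Z(s + \delta)|$, the lemma follows.
\end{proof}

\section{Proof of \texorpdfstring{Theorem \ref{mainthm}}{the Main Theorem}}

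Fix $t$ with $|t| \geq 1$, and set
\[\delta = \frac{1}{\log(|t| + 3)} \in (0,1), \qquad Q(w) = \frac{L(w)}{L(w + \delta)} = \left(1 + \frac{\delta}{w - 1}\right) \frac{Z(w)}{Z(w + \delta)}.\]
By \eqref{trivial}, $Q(w)$ is holomorphic for $\Re(w) > 1 - \delta/2$, $w \neq 1$. If in addition $\Re(w) \leq 2$ and $|\Im(w)| \leq 2|t|$, then $(|\Im(w)| + 3)^{A\delta} \leq e^{2A}$, and Lemma \ref{shiftlemma} gives
\begin{equation}\label{Qupper}
|Q(w)| \ll 1 + \frac{\delta}{|w - 1|}.
\end{equation}

\begin{lemma}\label{Qlemma}
There is some $\e \in (0,1/4]$, depending only on $A$, such that $|Q(\sigma + it)| \gg 1$ whenever $|\sigma - 1| \leq \e\delta$.
\end{lemma}

\begin{proof}
Let $\e \in (0,1/4]$ be arbitrary for the moment, and put $\sigma_0 = 1 + \e\delta$. For real $u$, \eqref{positivity} shows that
\[\log |Q(\sigma_0 + iu)| = \sum_{m = 2}^{\infty} \frac{b(m) (1 - m^{-\delta})}{m^{\sigma_0}} \cos(u \log m).\]
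As $b(m) (1 - m^{-\delta}) \geq 0$ and $3 + 4\cos\theta + \cos 2\theta = 2(1 + \cos\theta)^2 \geq 0$, we obtain
\[|Q(\sigma_0)|^3 \, |Q(\sigma_0 + it)|^4 \, |Q(\sigma_0 + 2it)| \geq 1.\]
By \eqref{Qupper}, $|Q(\sigma_0)| \ll 1/\e$ and $|Q(\sigma_0 + 2it)| \ll 1$. Hence
\[|Q(\sigma_0 + it)| \geq c_1 \e^{3/4}\]
for some $c_1 = c_1(A) > 0$.

On the disc $|w - (1 + it)| < \delta/2$, we have $|w - 1| > 1/2$ and $|\Im(w)| \leq 2|t|$, so $|Q(w)| \ll 1$ by \eqref{Qupper}. By Cauchy's estimate, there is some $c_2 = c_2(A) > 0$ such that $|Q'(w)| \leq c_2/\delta$ for $|w - (1 + it)| \leq \delta/4$. If $|\sigma - 1| \leq \e\delta$, then the segment from $\sigma + it$ to $\sigma_0 + it$ lies in this smaller disc and has length at most $2\e\delta$, so
\[|Q(\sigma + it)| \geq c_1 \e^{3/4} - 2 c_2 \e.\]
For $\e = \min\{1/4, (c_1/(4c_2))^4\}$, the right-hand side is at least $c_1 \e^{3/4}/2$.
\end{proof}

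\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $c_{\pi}$ to be the constant $\e$ of Lemma \ref{Qlemma}, which is independent of $t$. If $\sigma \geq 1 + \e\delta$, then $|L(s)| \gg \delta$ by \eqref{trivial} with $\eta = \e\delta$. If $|\sigma - 1| \leq \e\delta$, then Lemma \ref{Qlemma} and \eqref{trivial}, the latter applied at $s + \delta$ with $\eta = 3\delta/4$, give
\[|L(s)| = |Q(s)| \, |L(s + \delta)| \gg \delta.\]
This proves \eqref{mainlowerbound} in the whole region \eqref{mainzerofree}.
\end{proof}

\begin{remark}
The same proof gives a zero-free region that is uniform in $\pi$. Let $q \geq 1$ be the analytic conductor of $\pi \times \widetilde{\pi}$. By \cite[Lemma 3.2]{HaTh}, the right-hand side of \eqref{growth} may be replaced by $(q(|t| + 3))^A$, where $A$ depends only on $n$ and $[F : \Q]$. Then \eqref{trivial} holds with $(3q)^{-A}$ in place of $3^{-A}$, and Lemma \ref{shiftlemma} holds with an extra factor $q^{2A\delta}$. With $\delta = 1/\log(q(|t| + 3))$, both \eqref{Qupper} and Lemma \ref{Qlemma} are unchanged. So $L(s) \neq 0$ for $|t| \geq 1$ and $\sigma \geq 1 - c/\log(q(|t| + 3))$, where $c > 0$ depends only on $n$ and $[F : \Q]$. No such uniformity is claimed for the lower bound.
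\end{remark}

\end{document}
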